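\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\dist}{\operatorname{dist}}

\title{Matzoh ball soup by a single reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Magnanini and Sakaguchi characterized the sphere by a time-invariant level surface of a solution of $\pa_t u=\Delta\phi(u)$, without any smoothness of the boundary of the container. We give a short, self-contained proof of their theorem. An explicit quadratic barrier replaces the viscosity-solution proof of the nonlinear Varadhan formula. One reflection, in the plane through the highest midpoint of a chord, replaces the method of moving planes. The same reflection proves their companion theorem for the heat equation, with no use of curvatures.
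\end{abstract}

\section{Introduction}

Fix $N\ge2$, a domain $\Om\subsetneq\R^N$, and a function $\phi\in C^2(\R)$ with $\phi(0)=0$ and $0<\delta_1\le\phi'\le\delta_2$. Put $K=\R^N\setminus\Om$ and $d(x)=\dist(x,K)$. Our standing assumption is that
\begin{equation}\label{standing}
\pa\Om\ \text{ is bounded and }\ \pa\Om=\pa(\R^N\setminus\overline\Om),
\end{equation}
so that $K$ is the closure of its interior. The function $u$ will be the bounded solution of one of the two problems
\begin{align}
&\pa_tu=\Delta\phi(u)\ \text{ in }\Om\times(0,\infty),\quad u=1\ \text{ on }\pa\Om\times(0,\infty),\quad u(\cdot,0)=0,\label{ibvp}\\
&\pa_tu=\Delta\phi(u)\ \text{ in }\R^N\times(0,\infty),\quad u(\cdot,0)=\chi_K.\label{cauchy}
\end{align}
Solutions are classical and continuous up to $\pa\Om$ for $t>0$, and they take their initial values in $L^1_{loc}$. For \eqref{ibvp} we set $u=1$ on $K$. A subset of $\Om$ is called \emph{stationary} if $u(\cdot,t)$ is constant on it for each $t>0$.

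Stationary sets are tied to the geometry of $\Om$ by the following formula. It goes back to Varadhan \cite{Va} for linear equations and to Magnanini and Sakaguchi \cite{MS10,MS12} in the present setting.

\begin{thmA}
Let $\Phi(s)=\int_1^s\phi'(\xi)\,\xi^{-1}d\xi$. For every $x\in\Om$,
\[
-4t\,\Phi(u(x,t))\to d(x)^2\quad\text{as }t\to0^+ .
\]
In particular, $d$ is constant on every stationary set.
\end{thmA}

Klamkin \cite{Kl} conjectured that a bounded heat conductor is a ball if all its isothermic surfaces are stationary. Zalcman \cite{Z} named this the Matzoh ball soup problem, and Alessandrini \cite{A1,A2} solved it. Magnanini and Sakaguchi showed that one surface is enough, first for the heat equation \cite{MS02} and then for nonlinear diffusion in $C^2$ domains \cite{MS10}. In \cite{MS13} they dispensed with the smoothness of $\pa\Om$. The main theorem of that paper reads as follows.

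\begin{theorem}[{\cite[Theorem 1.1]{MS13}}]\label{main}
Let $D$ be a $C^1$ domain with bounded boundary and $\overline D\subset\Om$. Then $\pa\Om$ is a sphere in each of these cases:
\begin{itemize}
\item[\rm(I)] $\pa D$ is stationary;
\item[\rm(II)] $D$ is unbounded and every component of $\pa D$ is stationary.
\end{itemize}
\end{theorem}

For the heat equation they also proved a version that involves only one component.

\begin{theorem}[{\cite[Theorem 1.2]{MS13}}]\label{heat}
Let $\phi(s)\equiv s$, and let $D$ be a domain with bounded boundary and $\overline D\subset\Om$. Let $\Gamma$ be a stationary component of $\pa D$ with $\dist(\Gamma,\pa\Om)=\dist(\pa D,\pa\Om)$. Suppose that each point of $\Gamma$ is the vertex of a finite open cone contained in $D$. Then $\pa\Om$ consists of one sphere or of two concentric spheres.
\end{theorem}

The known proof of Theorem \ref{main} has two ingredients. One is Theorem A, obtained in \cite{MS10} from the linear formula, a Bernstein gradient estimate, a H\"older estimate in time, and the theory of viscosity solutions of a Hamilton--Jacobi equation. The other is the method of moving planes, with the analysis of critical positions for $C^1$ boundaries from \cite[Section 5.2]{Fr}. The same scheme is followed in \cite{CMS}.

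We simplify both ingredients. Theorem A follows by comparing $\Phi(u)$ with one explicit function, quadratic in $x$, used once forward and once backward in time. For the symmetry, no plane has to move. Among the chords of $\pa D$ with a given direction, we take the supremum of the heights of the midpoints and reflect in the plane at that height. The inclusion of the reflected cap can then be read off one line at a time, and Rolle's theorem supplies the tangency. The same chords show at the end that $\pa D$ is a sphere. A localized form of this reflection gives Theorem \ref{heat}. It avoids the asymptotics of the heat content, the Monge--Amp\`ere type equation and Aleksandrov's sphere theorem, on which \cite{MS13} relies.

Item (II) needs one further fact: each component of $\pa D$ is parallel to the boundary of the part of $K$ that it encloses. This is asserted in one sentence in the proof of \cite[Theorem 1.3]{MS10}, to which \cite{MS13} refers. It does not follow from the distances alone (see the remark before Lemma \ref{analytic}), so we prove it.

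Several ideas are borrowed. The description of $\Om$ as a parallel set, and the passage of a reflection from $D$ to $\Om$, come from \cite[Lemmas 2.1 and 2.2]{MS13}. The change of unknown $\Phi(u)$ and the use of the strong maximum principle and Hopf's lemma come from \cite{MS10}, and the balance law from \cite{MS02}. Brasco, Magnanini and Salani \cite[Theorem 4.6]{BMS} described the critical plane of a convex body by midpoints of chords. Barrier proofs of Varadhan formulas for other equations are in \cite{Va,BM}. Large times are used for a related problem in \cite{BMM}, and Lemma \ref{local} is close in spirit to the reflection arguments of \cite{BF}.

Besides textbook facts, we need only the comparison principle (cf.\ \cite[Theorem A.1]{MS12}). It gives in particular $0\le u\le1$.

\begin{thmB}
Let $A\subset\R^N$ be open. Let $v_1,v_2$ be bounded and continuous on $\overline A\times(0,\tau]$, and let them be a classical subsolution and a classical supersolution, respectively, of $\pa_tv=\Delta\phi(v)$ in $A\times(0,\tau]$. If $v_1\le v_2$ on $\pa A\times(0,\tau]$ and $(v_1-v_2)^+\to0$ in $L^1_{loc}(A)$ as $t\to0^+$, then $v_1\le v_2$.
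\end{thmB}

We prove Theorem \ref{main} in Section \ref{s2} and Theorem \ref{heat} in Section \ref{s3}. The Appendix, which is independent of both, contains the proofs of Theorems A and B.

\section{Proof of Theorem \ref{main}}\label{s2}

We write $B_r(x)$ for open balls and $B_r=B_r(0)$, so that $E+B_r$ is the set of points at distance less than $r$ from $E$. Item (I) follows from three lemmas.

\begin{lemma}\label{parallel}
Let $E$ be a $C^1$ domain with compact boundary $\varnothing\ne\pa E\subset\Om$ and outward unit normal $\nu$. Suppose that $d(x)=R$ and $x+R\nu(x)\in K$ for all $x\in\pa E$. Then $K\setminus E$ is the complement of $E+B_R$.
\end{lemma}

\begin{proof}
A point of $K\setminus E$ has distance at least $R$ from $\pa E$, hence from $E$. Conversely, a boundary point of $E+B_R$ has the form $x+R\nu(x)$, with $x$ a nearest point of $\overline E$, and so it lies in $K$. The connected set $\Om$ thus meets $E+B_R$ but not its boundary. Hence $\Om\subset E+B_R$.
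\end{proof}

Given an open half-space $H$ with boundary $\pi$, let $x^*$ be the mirror image of $x$ in $\pi$, and put
\[
u^*(x,t)=u(x^*,t),\qquad w=u-u^*.
\]
A set $A$ \emph{folds} from $H$ if $x\in A\cap H$ implies $x^*\in A$. A point $p\in\overline H$ with $p,p^*\in\Om$ is a \emph{contact point} if $w(p,\cdot)\equiv0$ and, in case $p\in\pi$, also $\nabla w(p,\cdot)\equiv0$.

Let $D_1,\dots,D_m$ be $C^1$ domains, all bounded or all unbounded, whose boundaries $S_j$ are nonempty, compact and stationary. (For item (I), $m=1$ and $D_1=D$.) A \emph{chord} is a pair of distinct points of the same $S_j$. For a unit vector $\ell$ define
\[
\lambda(\ell)=\sup\Big\{\frac{p+q}2\cdot\ell\ :\ (p,q)\text{ is a chord parallel to }\ell\Big\},\qquad
\pi_\ell=\{x:x\cdot\ell=\lambda(\ell)\}.
\]

\begin{lemma}\label{chords}
For every $\ell$, one of the half-spaces $H$ bounded by $\pi_\ell$ has these properties:
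\begin{itemize}
\item[\rm(a)] all the sets $D_j+B_r$, $r>0$, fold from $H$;
\item[\rm(b)] there is a contact point $p$ such that $p,p^*\in S_j$ for some $j$.
\end{itemize}
Moreover, if all the planes $\pi_\ell$ pass through one point, then each $S_j$ is a sphere centered there.
\end{lemma}

\begin{proof}
(a) Let $E_j$ be the bounded one of the open sets $D_j$ and $\R^N\setminus\overline{D_j}$. A line parallel to $\ell$ meets $E_j$ in open intervals whose endpoints form chords. Their midpoints satisfy $x\cdot\ell\le\lambda(\ell)$, so each interval folds from $\{x\cdot\ell>\lambda(\ell)\}$. Hence so does $E_j$, and its complement folds from the opposite half-space. Therefore either all the $D_j$ or all the $\overline{D_j}$ fold from a common $H$.

It remains to see that $A+B_r$ folds whenever $A$ does. Let $y\in H$, $x\in A$ and $|y-x|<r$. If $x\in H$, then $x^*\in A$ and $|y^*-x^*|<r$. If $x\notin H$, then $|y^*-x|\le|y-x|<r$.

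(b) Take chords $(p_n,q_n)$ of one $S_j$ that approach the supremum and converge to a pair $(p,q)$. Then $q=p^*$, and we may assume $p\in\overline H$. Stationarity gives $w(p,\cdot)\equiv0$. If $p\in\pi_\ell$, the chords shrink to $p$. Since $u(p_n,t)=u(q_n,t)$, Rolle's theorem gives $\pa_\ell u(p,t)=0$ in the limit. Thus $\nabla w(p,t)=2\,\pa_\ell u(p,t)\,\ell=0$.

Finally, suppose that all the planes contain the origin, so that $\lambda\equiv0$. For any chord $(p,q)$, the two choices $\ell=\pm(p-q)/|p-q|$ give $\pm(|p|^2-|q|^2)\le0$. So $S_j$ lies on a sphere about the origin. As it bounds a nonempty bounded open set, it is the whole sphere.
\end{proof}

\begin{lemma}\label{symmetry}
If $\Om$ folds from $H$ and there is a contact point, then $\Om$ is symmetric in $\pi$.
\end{lemma}

\begin{proof}
Compare $u^*$ with $u$ by Theorem B, in $\Om\cap H$ for \eqref{ibvp} and in $H$ for \eqref{cauchy}. This gives $w\ge0$ in $\Om\cap H$. Let
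\[
X=\{x\in\Om:\ x^*\in\Om,\ w(x,\cdot)\equiv0,\ \nabla w(x,\cdot)\equiv0\}.
\]
The contact point belongs to $X$, because a zero of $w$ in $\Om\cap H$ is a minimum. By Theorem A we have $d(x^*)=d(x)$ on $X$, so $X$ is closed in $\Om$.

The function $\omega=\phi(u)-\phi(u^*)$ has the sign of $w$. Near a point $x\in X$ it solves
\[
\pa_t\omega=\phi'(u)\Delta\omega+\big(\phi'(u)-\phi'(u^*)\big)\Delta\phi(u^*)=\phi'(u)\Delta\omega+b\,\omega,
\]
where $b$ is locally bounded since $\phi\in C^2$. Both $\omega$ and $\nabla\omega$ vanish at $x$ for all $t$. If $x\notin\pi$, apply the strong maximum principle in a small ball about $x$. If $x\in\pi$, apply it together with Hopf's lemma in a half-ball (see \cite[Chapter 3]{PW}). In both cases $\omega\equiv0$ near $x$, so $X$ is open. Hence $X=\Om$.
\end{proof}

\begin{proof}[Proof of item {\rm(I)}]
By Theorem A, $d$ equals a constant $R$ on $\pa D$. Let $x\in\pa D$, and let $y\in K$ be nearest to $x$. The ball $B_R(y)$ misses $\pa D$ and its center is outside $D$, so it misses $D$. Hence $y=x+R\nu(x)$, and Lemma \ref{parallel} gives $\Om=D+B_R$.

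By Lemmas \ref{chords} and \ref{symmetry}, $\Om$ is symmetric in every $\pi_\ell$. One of $\Om$ and $K$ is bounded and has positive measure, and its barycenter lies on all these planes. So $\pa D$ is a sphere by Lemma \ref{chords}, and therefore so is $\pa\Om=\pa(D+B_R)$.
\end{proof}

We turn to item (II), where $K$ is compact. Let $S_1,\dots,S_m$ be the components of $\pa D$, and let $G_j$ and $D_j$ be the inside and the outside of $S_j$. Then $D=\bigcap_jD_j$, the outward normal $\nu$ of $D$ points into $G_j$ along $S_j$, and $d$ equals a constant $R_j$ on $S_j$. The proof of (I) will apply once we know that $x+R_j\nu(x)\in K$ on $S_j$.

\medskip\noindent
{\bf Remark.} This is not a purely geometric fact. In the plane, let $K$ consist of the unit disc and a rounded sector of the annulus $5\le|x|\le7$. Let $S_1=\{|x|=2\}$, and let $S_2$ be the curve at distance $2$ from the sector. If we now dent the inner arc of the sector, $d$ still equals $2$ on $S_2$, because of the disc. Analyticity excludes such configurations.

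\begin{lemma}\label{analytic}
In case {\rm(II)}, each $S_j$ is real analytic.
\end{lemma}

\begin{proof}
We show that $S_j$ is a regular level surface of a Newtonian potential. Put
\[
U_T=\int_0^T\phi(u)\,dt,\qquad f_T=u(\cdot,T),\qquad M_T=\int_{\R^N}f_T\,dx .
\]
By \eqref{upper} with $t_0=2t$, the functions $U_T$ and $f_T$ have Gaussian decay in $x$. The distribution $\mu_T=f_T-\Delta U_T$ vanishes in $\Om$, and it is a nonnegative measure. Indeed, for \eqref{cauchy} it is $\chi_K\,dx$. For \eqref{ibvp}, $U_T$ takes its maximum $\phi(1)T$ on all of $K$; apply Kato's inequality to $(\phi(1)T-\varepsilon-U_T)^+$, which vanishes near $K$, and let $\varepsilon\to0$. Thus $\mu_T$ has mass $M_T$, and
\begin{equation}\label{potential}
\nabla U_T=\nabla\mathcal N*\mu_T-\nabla\mathcal N*f_T,
\end{equation}
where $\mathcal N$ is the fundamental solution of $-\Delta$.

We claim that $\sup f_T/M_T\to0$ as $T\to\infty$. For \eqref{cauchy}, $M_T=|K|$, and $\sup f_T\to0$ by comparison with the supersolution \eqref{barrier} with $t_0=-1$, $k=N\delta_1/2$ and $c$ large. For \eqref{ibvp}, $u$ is nondecreasing in $t$ by Theorem B, so $\phi(f_T)$ increases to $\lim U_T/T$. This limit is positive and harmonic in $\Om$, hence at least a positive multiple of $|x|^{2-N}$ near infinity. It is not integrable, so $M_T\to\infty$, while $f_T\le1$. The claim follows.

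For every $r>0$ we have $|\nabla\mathcal N*f_T|\le C(r\sup f_T+r^{1-N}M_T)$. So the last term of \eqref{potential} is $o(M_T)$. Along a sequence, $\mu_T/M_T$ tends weakly to a probability measure $\mu$ on $K$, and then $\nabla U_T/M_T\to\nabla h$ in $\Om$, where $h=\mathcal N*\mu$. Since $\nabla U_T$ is normal to $S_j$, so is $\nabla h$. Hence $h$ equals a constant $c_j$ on $S_j$.

The function $h$ is harmonic and nonconstant in $\Om$. It is superharmonic in $\R^N$, so $h\ge c_j$ in $G_j$. At a point of $S_j$, the first nonzero Taylor term of $h-c_j$ is therefore a homogeneous harmonic polynomial that vanishes on the tangent plane and is nonnegative on one side of it. It restricts to a first Dirichlet eigenfunction of a hemisphere, so its degree is one. Thus $\nabla h\ne0$ on $S_j$.
\end{proof}

\begin{proof}[Proof of item {\rm(II)}]
Suppose that the relatively open set $V=\{x\in S_j:x+R_j\nu(x)\notin K\}$ is not empty. Let $x\in V$, and let $y\in K$ be nearest to $x$. The ball $B_{R_j}(y)$ misses $S_j$, so $y=x-R_j\nu(x)$. The segment from $x$ to $y$ enters $D$ and leaves it through some $S_i$. The point $y$ is also nearest to the exit point. Hence $R_i<R_j$ and
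\begin{equation}\label{shift}
x-(R_j-R_i)\nu(x)\in S_i .
\end{equation}
These finitely many closed conditions cover $V$, so one of them holds on a nonempty open subset of $S_j$. By Lemma \ref{analytic} it holds on all of $S_j$. The boundary of $G_j+B_{R_j-R_i}$ consists of points of the form \eqref{shift}, and so it misses $D$. But the connected set $D$ meets this bounded set and is itself unbounded, a contradiction.

Lemma \ref{parallel} now applies to every $D_j$ and gives $\Om=\bigcap_j(D_j+B_{R_j})$. An intersection of folding sets folds. As in (I), Lemmas \ref{chords} and \ref{symmetry} show that the $S_j$ are spheres about the barycenter of $K$. So $K$ is a finite union of concentric closed balls, that is, a ball.
\end{proof}

\section{Proof of Theorem \ref{heat}}\label{s3}

Here $\phi(s)\equiv s$ and $\Phi=\log$. The hypothesis says nothing about the remote parts of $\pa\Om$, so we use a local form of Lemma \ref{symmetry}.

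\begin{lemma}\label{local}
Let $p$ be a contact point for $H$, and let $R'>R=d(p)$. Suppose that $x^*\in\Om$ whenever $x\in\Om\cap H\cap B_{R'}(p)$. Then $d(x)=d(x^*)$ for all $x$ near $p$.
\end{lemma}

\begin{proof}
Theorem A gives $d(p^*)=R$. Choose $r\in(0,R)$ so small that $\sigma=R+r$ is less than $\rho=R'-r$, and that $B_r(p)\subset H$ if $p\in H$. Put $V=B_r(p)\cap H$.

For $z\in V$, let $g$ be the supersolution used to prove \eqref{upper}, for the ball $B_\rho(z)$. Theorem B gives $u^*\le u+g$ in $B_\rho(z)\cap H$, intersected with $\Om$ in the case of \eqref{ibvp}. Evaluating at $z$ with $t_0=t+t^2$, we obtain
\begin{equation}\label{negative}
e^{\sigma^2/4t}\,w^-(\cdot,t)\to0\quad\text{uniformly in $V$, as }t\to0^+ .
\end{equation}

Next we use the balance law: if $v$ solves the heat equation in $B_r(p)$ and $v(p,\cdot)\equiv0$, then its means over spheres about $p$ vanish. (All the numbers $\Delta^nv(p,t)=\pa_t^nv(p,t)$ are zero. Up to constants they are the Taylor coefficients of the mean, which is analytic in the radius.) If $p\in H$, take $v=w$. If $p\in\pi$, take for $v$ the derivative of $w$ normal to $\pi$, and use the divergence theorem. We get $\int_V\psi\,w\,dx=0$, with $\psi=1$ in the first case and $\psi=\dist(\cdot,\pi)$ in the second. With \eqref{negative} this yields
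\[
e^{\sigma^2/4t}\int_V\psi\,|w|\,dx=2e^{\sigma^2/4t}\int_V\psi\,w^-\,dx\to0 .
\]
For $x\in V$, both $d(x)$ and $d(x^*)$ lie in $(0,\sigma)$. Where they differ, Theorem A gives $e^{\sigma^2/4t}|w(x,t)|\to\infty$. By Fatou's lemma this open subset of $V$ is empty. When $p\in\pi$, the equality extends to $B_r(p)$ by reflection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{heat}]
By Theorem A, $d$ equals a constant $R$ on $\Gamma$. Then $d\ge R$ on $\pa D$, and hence
\begin{equation}\label{misses}
B_R(y)\cap D=\varnothing\quad\text{for every }y\in K .
\end{equation}

\emph{Step 1. At each $p\in\Gamma$ we have $\nabla u(p,t)\neq0$ for some $t$.}
Let $\ell$ be the direction of the axis of the cone at $p$, and let $H=\{x:(x-p)\cdot\ell<0\}$. By \eqref{misses}, the points of $K$ nearest to $p$ lie in $H$. So $K\cap B_{R'}(p)\subset H$ for some $R'>R$, which gives the inclusion required in Lemma \ref{local}. On the other hand, $d(p+s\ell)\ge R>d(p-s\ell)$ for small $s>0$. Thus $p$ is not a contact point.

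\emph{Step 2. $\Gamma$ contains a closed analytic hypersurface.}
Take $y\in K$ at distance $R$ from $\Gamma$, and let $G$ be the component of $\R^N\setminus\overline D$ that contains $B_R(y)$. The set $S=\pa G\subset\pa D$ is connected, because $\overline D$ is connected and $\R^N$ is unicoherent. It meets $\Gamma$, so $S\subset\Gamma$.

By Step 1, near any of its points $S$ lies in an analytic graph that cuts a neighborhood into two connected parts. One part meets $G$ and so lies in $G$. The other meets $D$ and so lies outside $\overline G$. Hence $S$ coincides locally with the graph. Thus $D_1=\R^N\setminus\overline G\supset D$ is a domain with compact, connected, analytic boundary $S$. Let $\nu$ be its outward normal.

A point of $K$ nearest to $x\in S$ equals $x\pm R\nu(x)$. The minus sign is excluded by \eqref{misses}, since $B_R(x-R\nu(x))$ meets the cone at $x$. So Lemma \ref{parallel} applies to $D_1$, and the closed set $K\cap D_1$ has distance greater than $R$ from $S$. Consequently
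\begin{equation}\label{agree}
\Om\ \text{ and }\ D_1+B_R\ \text{ coincide within }\ S+B_{R'},\ \text{ for some }R'>R .
\end{equation}
Also, close to $S$ the equality $d=R$ holds only on $S$. On the side of $G$, $d$ decreases along the normals. On the other side, a shortest segment to $K$ must cross $S$.

\emph{Step 3. $S$ is a sphere.}
Apply Lemma \ref{chords} to $D_1$ in any direction $\ell$. By \eqref{agree}, Lemma \ref{local} applies at the resulting contact point $p$. So $d(x^*)=R$, and hence $x^*\in S$, for all $x\in S$ near $p$. The connected closed analytic hypersurfaces $S$ and $S^*$ share an open piece, so they are equal. Every $\pi_\ell$ therefore contains the barycenter $o$ of the region enclosed by $S$. By Lemma \ref{chords}, $S$ is a sphere about $o$.

\emph{Step 4. $\Om$ is radial.}
By Lemma \ref{parallel}, $K\cap G$ is radial about $o$. Reflect in any hyperplane through $o$. Theorem B, applied in $G\cap\Om$ for \eqref{ibvp} and in $G$ for \eqref{cauchy}, gives $w\equiv0$ in $G$. Consider the points $x\in\Om$ with $x^*\in\Om$ near which $w$ vanishes for all $t$. They form a nonempty open set. It is closed in $\Om$, because $d(x)=d(x^*)$ on it and $u$ is analytic in $x$. So it is all of $\Om$. Thus $\Om$ is radial and connected, and by \eqref{standing} it is a ball, a spherical shell or the exterior of a ball.
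\end{proof}

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix}

\begin{proof}[Proof of Theorem B]
Put $v=(v_1-v_2)^+$ and $W=(\phi(v_1)-\phi(v_2))^+\le\delta_2v$. Kato's inequality $\Delta f^+\ge\chi_{\{f>0\}}\Delta f$ gives $\pa_tv\le\Delta W$ in the sense of distributions. Integrating by parts in $t$, we see that $Y=\int_0^\tau e^{-t}W\,dt$ satisfies $\Delta Y\ge Y/\delta_2$ in $A$. It is bounded, continuous on $\overline A$, and zero on $\pa A$. For $\varepsilon>0$, the function $Y-\varepsilon\sum_i\cosh(x_i/\sqrt{\delta_2})$ is negative on $\pa A$ and near infinity, and it is subharmonic where it is positive. So it is nowhere positive. Letting $\varepsilon\to0$ gives $Y=0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The function $\Phi$ is an increasing $C^2$ diffeomorphism of $(0,\infty)$ onto $\R$; we put $\Phi(0)=-\infty$. Define $g$ by
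\begin{equation}\label{barrier}
\Phi(g)=P=c-\frac{|x-z|^2}{4(t-t_0)}-k\log|t-t_0| .
\end{equation}
Since $\nabla\phi(g)=g\nabla P$, we find
\[
\pa_tg-\Delta\phi(g)=\frac g{\phi'(g)}\Big(\pa_tP-|\nabla P|^2-\phi'(g)\Delta P\Big)
=\frac g{\phi'(g)}\cdot\frac{\frac N2\phi'(g)-k}{t-t_0}.
\]
Fix $k=N\delta_2/2$. Then $g$ is a supersolution for $t<t_0$ and a subsolution for $t>t_0$.

\emph{Upper bound.} Let $B_r(z)\subset\Om$ and $t_0>0$, and take $c=k\log t_0-r^2/(4t_0)$. Then $P\ge0$, that is $g\ge1$, on $\pa B_r(z)\times(0,t_0)$. Theorem B gives $u\le g$ in the ball, so
\begin{equation}\label{upper}
\Phi(u(z,t))\le-\frac{r^2}{4t_0}+k\log\frac{t_0}{t_0-t}\qquad(0<t<t_0).
\end{equation}
With $r=d(z)$ and $t_0=t+t^2$ we get $\limsup_{t\to0^+}4t\,\Phi(u(z,t))\le-d(z)^2$.

\emph{Lower bound.} Let $B_{2\varepsilon}(z)\subset K$. There is $\tau>0$ such that $u\ge1/2$ on $\pa B_\varepsilon(z)\times(0,\tau]$. This is trivial for \eqref{ibvp}. For \eqref{cauchy}, the function $1-u$ solves the equation with nonlinearity $\phi(1)-\phi(1-s)$ and vanishes initially in $B_{2\varepsilon}(z)$. Apply \eqref{upper} to it in balls of radius $\varepsilon$, with $t_0=2t$.

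Now take $t_0=0$ in \eqref{barrier}, and $c$ so negative that $g\le1/2$ for all $|x-z|\ge\varepsilon$ and $t>0$. Away from $z$, $g\to0$ as $t\to0^+$. Theorem B gives $u\ge g$ for $t\le\tau$, in $\Om$ for \eqref{ibvp} and outside $\overline{B_\varepsilon(z)}$ for \eqref{cauchy}. Hence
\[
\liminf_{t\to0^+}4t\,\Phi(u(x,t))\ge-|x-z|^2\qquad(x\in\Om).
\]
By \eqref{standing} such points $z$ are dense in $K$, and the theorem follows.
\end{proof}

\end{document}
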